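\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\df}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Fault-tolerant meshes of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a graph of bounded degree and linear size that contains the
$N$-vertex mesh, with high probability, after each of its vertices has been
deleted with a fixed probability. This settles a problem of Tamaki, whose
construction has degree of order $\log\log N$. The mesh may be replaced by
any planar graph of bounded degree, or by any graph of polynomial growth.
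\end{abstract}

\maketitle

\section{Introduction}

Let $\Ga$ be a finite graph and let $p\in(0,1)$. Each vertex of $\Ga$ is
declared \df{open} with probability $p$, independently of the others, and
the remaining vertices are \df{closed}. Write $\Ga_p$ for the subgraph
induced by the open vertices. An \df{embedding} of a graph $H$ in another
graph is an injection of vertex sets that takes edges to edges, and the
second graph \df{contains} $H$ if there is one. Given $H$, we seek a small
and sparse \df{host} $\Ga$ such that $\Ga_p$ is likely to contain $H$.

The \df{torus} $T_n^d$ is the Cartesian product of $d$ cycles of length $n$.
It contains the \df{mesh}, that is, the nearest-neighbour grid on
$\{1,\dots,n\}^d$.

\begin{thm}\label{main}
Let $d\ge2$, $p\in(0,1)$ and $\eps>0$. There exists $D=D(d,p,\eps)$ such
that, for all large $n$ and with $N=n^d$, there is a graph $\Ga$ with the
following properties.
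\begin{enumerate}[\rm(i)]
\item $\Ga$ has at most $(1+\eps)N/p$ vertices.
\item Every vertex of $\Ga$ has degree at most $D$.
\item $\Ga_p$ contains $T_n^d$ with probability at least $1-N^{-\log N}$.
\end{enumerate}
\end{thm}

The constant $1/p$ in (i) is optimal, since there must be $N$ open vertices.
The main point is (ii). Tamaki \cite{T} constructed hosts with $O(N)$
vertices and degree $O(\log\log N)$, and left open whether the degree can be
bounded. We know of no improvement in the intervening thirty years.

Our second theorem allows edges to fail also, and applies to many graphs
other than the torus.

\begin{thm}\label{general}
Let $p\in(0,1)$ and $K\ge1$, and let $\cH$ be one of the following classes:
\begin{enumerate}[\rm(a)]
\item the finite planar graphs with maximum degree at most $\De$;
\item the finite graphs in which each ball of radius $t\ge2$ has at most
$t^\rho$ vertices.
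\end{enumerate}
There exists $C=C(p,K,\cH)$ such that every $H\in\cH$ with $N\ge2$ vertices
has a host with at most $CN$ vertices and maximum degree at most $C$, for
which the following holds. If each vertex and each edge of the host is open
independently with probability $p$, then the probability that there is no
open copy of $H$ is at most $N^{-K}$ in case {\rm(a)}, and at most
$N^{-K\log N}$ in case {\rm(b)}.
\end{thm}

The torus falls under (b), with $\rho=3d$. The constants are large, and we
have not tried to reduce them.

Section \ref{sec:bkg} describes earlier work and the origins of the method.
Both theorems are derived from a general statement, Theorem \ref{tame} of
Section \ref{sec:tame}. The estimate on which everything rests is in Section
\ref{sec:est}, and the proofs are completed in Sections \ref{sec:pf} and
\ref{sec:appl}.

\section{Background and method}\label{sec:bkg}

The problem of building a network that retains a given subgraph after some
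of its processors fail goes back to Hayes \cite{H}. Alon and Chung \cite{AC}
showed that paths have hosts of bounded degree and linear size, even when a
fixed proportion of the host is deleted by an adversary. Friedman and
Pippenger \cite{FP} proved a corresponding result for trees of bounded
degree.

Meshes are harder. The bounded-degree hosts of linear size of Bruck, Cypher
and Ho \cite{BCH} tolerate only a vanishing proportion of faults. For a fixed
failure probability, Fraigniaud, Kenyon and Pelc \cite{FKP} obtained linear
size with degree $O(\log N)$. Tamaki \cite{T} gave a host of linear size and
bounded degree for failure probabilities of order $(\log N)^{-3d}$, and
deduced the bound $O(\log\log N)$ by replacing vertices with cliques. In a
different line of work, for example \cite{KKL}, a faulty array is required
only to simulate the mesh and need not contain it. Our results concern random
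faults only.

Spare vertices and short extra edges within $\Z^d$ cannot be expected to
suffice. Grimmett and Holroyd \cite{GH} proved that, for $d\ge2$ and $p<1$,
there is a.s.\ no Lipschitz injection of $\Z^d$ into the open sites of
$\Z^d$. One extra dimension changes matters. Dirr, Dondl, Grimmett, Holroyd
and Scheutzow \cite{DDGHS} showed that, for $p$ near $1$, there is a
Lipschitz function on $\Z^d$ whose graph is open in $\Z^{d+1}$. Their surface
is the upper boundary of the set reached by paths that must use a closed site
each time they rise, and that descend each time they move sideways. Such
paths are few, and are dense in closed sites.

We use that idea in the following way. The usual method of making a vertex
reliable is to replace it by $h$ copies, each joined to all copies of its
neighbours. The failure probability is then exponentially small in $h$, but
degrees are multiplied by $h$. We instead stack the copies in a tower, and
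join only copies whose heights differ by at most $1$. The Lipschitz surface
selects one copy from each tower. The failure probability is again
exponentially small, while degrees are only tripled.

Towers of height $\log N$ everywhere would give a host of size $N\log N$. To
obtain linear size, we place tall towers only on thin separating walls, and
on a few spare regions that are shared by many parts of $H$. This is repeated
on a sequence of scales, in the manner familiar from the work of G\'acs
\cite{Ga}. A damaged part reaches its spare region along a tree, each vertex
advancing according to its distance from the wall. A similar device was used
for universal graphs by Bhatt, Chung, Leighton and Rosenberg \cite{BCLR}.

\section{Tame classes}\label{sec:tame}

Let $\theta$ be a positive integer. A class $\cH$ of finite graphs, closed
under taking subgraphs, is called \df{$\theta$-tame} if the following hold
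for some integer $\kappa\ge2$ and some $\delta\in(0,1]$.
\begin{enumerate}
\item[(G)] In each member of $\cH$, every ball of radius $t\ge1$ has at most
$\exp(\kappa t^{1/\theta})$ vertices.
\item[(S)] For real $R\ge2$, each member with $n$ vertices may be broken into
components of at most $R$ vertices by deleting at most $\kappa nR^{-\delta}$
edges.
\item[(U)] For real $R\ge2$, some graph $X_R$ with at most $R^\kappa$
vertices and maximum degree at most $\kappa$ contains every member with at
most $R$ vertices.
\end{enumerate}
By (U), all members have maximum degree at most $\kappa$, so (G) is automatic
when $\theta=1$.

\begin{thm}\label{tame}
Let $\cH$ be $\theta$-tame. There exists $D<\infty$ such that, for all
$\eps\in(0,1)$ and $K\ge1$, there is $q_0>0$ with the following property.
Every $H\in\cH$ with $N\ge2$ vertices has a host $\Ga$ such that:
\begin{enumerate}[\rm(i)]
\item $\Ga$ has at most $(1+\eps)N$ vertices, and maximum degree at most $D$;
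\item if the vertices of $\Ga$ are closed independently, each with
probability at most $q_0$, then the open subgraph contains $H$ with
probability at least $1-\exp\{-K(\log N)^\theta\}$.
\end{enumerate}
\end{thm}

Let $\Z^d_\infty$ be the graph on $\Z^d$ in which two points are adjacent if
their $\ell^\infty$-distance is $1$. The next lemma is proved in Section
\ref{sec:appl}.

\begin{lemma}\label{examples}
The finite graphs contained in $\Z^d_\infty$ form a $\theta$-tame class, for
every $\theta$. The finite planar graphs with maximum degree at most $\De$
form a $1$-tame class.
\end{lemma}

\section{Principal estimate}\label{sec:est}

Let $Y$ be a finite graph with maximum degree at most $\De$, and give each
vertex $y$ a \df{weight} $w(y)\in\{0,1,2,\dots\}$. A \df{site} is a pair
$(y,t)$ with $y\in Y$ and $t\in\{0,1,2,\dots\}$, and $t$ is its \df{height}.
The sites $(y,t)$ with $t\le w(y)$ form the \df{tower} over $y$. Let $Y^w$ be
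the graph on the union of the towers in which $(y,t)$ and $(y',t')$ are
adjacent if $y,y'$ are adjacent in $Y$ and $|t-t'|\le1$. It has
$\sum_y(w(y)+1)$ vertices, and maximum degree at most $3\De$.

Suppose that the vertices of $Y^w$ are closed independently, each with
probability at most $q$. Sites above the towers are deemed to be open. An
\df{admissible path} is a finite sequence of distinct sites that starts at
height $0$, and each of whose steps is of one of the two forms
\begin{align*}
(y,t)&\to(y,t+1), &&\text{where $(y,t)$ is closed;}\\
(y,t)&\to(y',t-1), &&\text{where $y'$ is a neighbour of $y$ and $t\ge1$.}
\end{align*}
Let $E(y,\ell)$ be the event that some admissible path with exactly $\ell$
steps ends at a site with first coordinate $y$. We call $y$ \df{defective} if
$E(y,\ell)$ occurs for some $\ell>w(y)$.

The following lemma is the argument of \cite{DDGHS}, applied over a general
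base graph.

\begin{lemma}\label{towers}
Let $\nu=(\De+1)\sqrt q$.
\begin{enumerate}[\rm(i)]
\item We have $\P(E(y,\ell))\le\nu^\ell$. The event $E(y,\ell)$ depends only
on the towers over vertices within distance $\ell$ of $y$.
\item The open subgraph of $Y^w$ contains the subgraph of $Y$ induced by the
vertices that are not defective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Trace a path backwards from $y$. There are at most $\De+1$ choices for
each step, and the heights are then determined, since the path starts at
height $0$. As the path ends at non-negative height, at least $\ell/2$ of its
steps are upward. These leave from distinct sites, all of which must be
closed. The bound follows, and the second claim is clear.

(ii) Let $F(y)$ be the greatest $t$ such that an admissible path ends at
$(y,t)$. Paths with no steps are allowed, and sites above the towers are
open, so $0\le F(y)\le1+\max w$. If a permitted step is taken from the end of
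an admissible path, then the new site is also the end of an admissible path:
either it is not on the old path, or we may truncate the old path there.
Therefore $(y,F(y))$ is open, and $F(y')\ge F(y)-1$ for each neighbour $y'$
of $y$. By symmetry, $|F(y)-F(y')|\le1$.

A path to $(y,F(y))$ has at least $F(y)$ steps. Hence $F(y)\le w(y)$ unless
$y$ is defective, and $y\mapsto(y,F(y))$ is the required embedding.
\end{proof}

\begin{remark}
Take $Y=H$, $w\equiv\lceil2\log_2N\rceil$ and $\nu\le\frac12$. With
probability at least $1-1/N$, no vertex is defective. Thus, for small $q$,
every graph of bounded degree has a host of bounded degree and size
$O(N\log N)$. We do not know whether linear size is attainable in this
generality.
\end{remark}

\section{Proof of Theorem \ref{tame}}\label{sec:pf}

The host will be $Y^w$, for a graph $Y$ obtained by adding spare vertices to
$H$. We first construct $Y$ and $w$, and then show that $H$ is likely to
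embed in $Y$ while avoiding the defective vertices.

\subsection*{Scales}
Set
$$
a=\kappa+1,\qquad A=12\kappa/\delta,\qquad b=\lceil e^{aA}\rceil,\qquad
s=4a^\theta .
$$
For a positive integer $h_0$ and $j\ge0$, let
$$
h_j=a^{\theta j}h_0,\qquad R_j=\exp\bigl(Ah_j^{1/\theta}\bigr),
$$
so that $R_{j+1}=R_j^a$. Choose $h_0$ so large that $R_0\ge s+1$,
$R_0^{\delta/4}\ge2\kappa+1$, and
\begin{equation}\label{small}
\sum_{j\ge0}(4s+1)(h_j+1)R_j^{-\delta/2}\le\eps .
\end{equation}
This is possible because $R_j$ grows faster than any power of $h_j$.

Let $H\in\cH$ have vertex set $V$, with $|V|=N$. If $N<R_0$ we take $\Ga=H$,
which suffices provided $R_0q_0\le\exp\{-K(\log R_0)^\theta\}$. Assume
henceforth that $N\ge R_0$, and define $J$ by $R_J\le N<R_{J+1}$.

\subsection*{Pieces and walls}
We partition $V$ into \df{pieces} of \df{level} $j$, for $j=J,J-1,\dots,0$ in
turn. Regard $V$ as the only piece of level $J+1$. Given a piece $C$ of level
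$j+1$, apply (S) with $R=R_j$ to the induced subgraph $H[C]$. Starting from
the resulting components, merge two sets of size at most $R_j/2$ for as long
as this is possible. The sets that remain are the \df{children} of $C$, and
are pieces of level $j$. Each has at most $R_j$ vertices, and all but at most
one have more than $R_j/2$. A piece is always understood to carry its level
as a label.

The number $n_j$ of pieces of level $j$ satisfies $n_j\le2N/R_j+n_{j+1}$.
Since $n_{J+1}=1\le N/R_J$ and $R_{j+1}\ge3R_j$, it follows that
\begin{equation}\label{npieces}
n_j\le3N/R_j,\qquad 0\le j\le J.
\end{equation}

Let $S_j$ be the set of endpoints of edges that join two distinct children of
the same piece of level $j+1$. By (S), $|S_j|\le2\kappa NR_j^{-\delta}$. Put
$W_{J+1}=\varnothing$, and for $j=J,\dots,0$ define
$$
Z_j=S_j\cup W_{j+1},\qquad r_j(x)=\operatorname{dist}_H(x,Z_j),\qquad
W_j=\{x\in V:r_j(x)\le h_j\}.
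$$
The distance may be infinite. We call $W_j$ the \df{wall} of level $j$. Note
that $W_{j+1}\subseteq Z_j\subseteq W_j$. Consequently, every edge between
distinct pieces of level $j$ has both its endpoints in $Z_j$.

We claim that
\begin{equation}\label{thin}
\bigl|\{x\in V:r_j(x)\le3h_j\}\bigr|\le NR_j^{-\delta/2},\qquad0\le j\le J.
\end{equation}
By downward induction, $|W_{j+1}|\le NR_{j+1}^{-\delta/2}\le NR_j^{-\delta}$,
so $|Z_j|\le(2\kappa+1)NR_j^{-\delta}$. By (G), a ball of radius $3h_j$ has
at most $\exp(3\kappa h_j^{1/\theta})=R_j^{\delta/4}$ vertices. This gives
\eqref{thin}, since $2\kappa+1\le R_j^{\delta/4}$.

\subsection*{The host}
Let $0\le j<J$, and let $C$ be a piece of level $j+1$. It has at most
$R_{j+1}\le b^{h_j}$ children. We may therefore assign to its children $B$
distinct words of length $h_j$ over the alphabet $\{0,\dots,b-1\}$. Append
$h_j$ zeros to the word of $B$, to obtain a word $u(B)$ of length $2h_j$. For
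$x\in B\setminus W_j$, let $u_j(x)$ be the prefix of $u(B)$ of length
$$
\max\{0,\,3h_j-r_j(x)\}.
$$
Thus the word of $x$ shortens as $x$ moves away from the wall, and is empty
once $r_j(x)\ge3h_j$.

Using (U), fix an embedding $\psi_B$ of $H[B]$ in $X_{R_j}$. For
$c\in\{1,\dots,s\}$, define an injection $\sigma_{B,c}$ on $B$ by
$$
\sigma_{B,c}(x)=
\begin{cases}
x&\text{if }x\in B\cap W_j,\\
\bigl(C,\,c,\,\psi_B(x),\,u_j(x)\bigr)&\text{if }x\in B\setminus W_j.
\end{cases}
$$
The quadruples that arise are called \df{spares} of level $j$. Different
children of $C$ may give rise to the same spare. However,
\begin{equation}\label{private}
\text{a spare $\sigma_{B,c}(x)$ with $r_j(x)\le2h_j$ determines $B$, $c$ and $x$,}
\end{equation}
because its word then has length at least $h_j$.

Let $Y$ be the graph whose vertices are the elements of $V$ and the spares of
all levels. Its edges are those of $H$, together with the pairs
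$\sigma_{B,c}(x)\sigma_{B,c}(x')$ for all $B$ and $c$ as above and all edges
$xx'$ of $H[B]$. Each $\sigma_{B,c}$ is then an embedding of $H[B]$ in $Y$.
Observe that
\begin{equation}\label{ring}
\text{if $x\in V$ is adjacent to a spare of level $j$, then $r_j(x)=h_j$.}
\end{equation}
A spare of level $j$ is given weight $h_j$. A vertex $x\in V$ is given weight
$\max\{h_j:x\in W_j\}$, or weight $0$ if $x\notin W_0$. Finally, let
$\Ga=Y^w$.

\begin{lemma}\label{size}
The graph $Y$ has maximum degree at most $\De_Y:=\kappa(b+s+3)$, and $\Ga$
has at most $(1+\eps)N$ vertices.
\end{lemma}

\begin{proof}
If $r_j(x)=h_j$ and $i<j$, then $x\in W_j\subseteq Z_i$, so $r_i(x)=0$. By
\eqref{ring}, a vertex of $V$ is therefore adjacent to spares of at most one
level, and has degree at most $\kappa(s+1)$.

Consider a spare $(C,c,v,u)$ of level $j$. Each spare adjacent to it has the
form $(C,c,v',u')$, where $v'$ is a neighbour of $v$ in $X_{R_j}$, and $u'$
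either equals $u$ or is obtained from $u$ by removing or appending one
letter. There are at most $\kappa(b+2)$ of these. If it has a neighbour in
$V$, then it equals $\sigma_{B,c}(x)$ with $r_j(x)=h_j+1$. By
\eqref{private}, there are then at most $\kappa$ such neighbours.

By \eqref{thin}, at most $sNR_j^{-\delta/2}$ spares of level $j$ have a
non-empty word. By \eqref{npieces}, the number with the empty word is at most
$$
sn_{j+1}R_j^\kappa\le3sNR_j^{\kappa-a}\le3sNR_j^{-\delta/2}.
$$
Each of these spares carries a tower of $h_j+1$ sites. The towers over $V$
have at most $N+\sum_jh_j|W_j|$ sites in all. Now use \eqref{thin} and
\eqref{small}.
\end{proof}

This proves part (i) of the theorem, with $D=3\De_Y$.

\subsection*{Good pieces}
For a piece $B$ of level $j\le J$, let the \df{interior} $I(B)$ consist of
$B\setminus W_j$ and of all spares of level less than $j$ whose first entry
is a subset of $B$. The interior of a piece includes the interiors of its
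children. Each vertex of $V$ gives rise to at most $s$ spares of each level,
so
\begin{equation}\label{interior}
|I(B)|\le(1+sj)R_j\le R_j^2 .
\end{equation}

We define \df{good} pieces recursively, in terms of the events of Section
\ref{sec:est} for $Y^w$. A piece that is not good is \df{bad}.
\begin{itemize}
\item A piece $B$ of level $0$ is good if $E(y,\ell)$ fails for all
$y\in I(B)$ and $1\le\ell\le h_0$.
\item A piece $C$ of level $j+1\le J$ is good if at most $s$ of its children
are bad, and $E(y,\ell)$ fails for all $y\in I(C)$ and
$h_j<\ell\le h_{j+1}$.
\end{itemize}
Call $y$ \df{$k$-defective} if $E(y,\ell)$ occurs for some $\ell$ with
$w(y)<\ell\le k$. A vertex of weight at least $k$ is never $k$-defective.

\begin{lemma}\label{embed}
Let $B$ be a good piece of level $j$. There is an embedding of $H[B]$ in $Y$
that fixes each vertex of $B\cap W_j$, maps $B\setminus W_j$ into $I(B)$, and
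uses no $h_j$-defective vertex.
\end{lemma}

\begin{proof}
For $j=0$, take the identity map. Assume the claim for level $j$, and let $C$
be a good piece of level $j+1$. On each good child of $C$, use the embedding
given by the induction hypothesis. On the bad children $B$, use the maps
$\sigma_{B,c}$, with a different $c$ for each.

The images of distinct children are disjoint. An edge between distinct
children has both endpoints in $W_j$, and these are fixed. We thus obtain an
embedding of $H[C]$. It fixes $C\cap W_j$, and hence $C\cap W_{j+1}$, and it
maps $C\setminus W_{j+1}$ into $I(C)$.

No vertex of the image is $h_j$-defective. For good children this is the
hypothesis, and for bad children it holds because all the weights involved
are at least $h_j$. Since $C$ is good, the image vertices in $I(C)$ are not
$h_{j+1}$-defective either. The other image vertices lie in $W_{j+1}$, and
have weight at least $h_{j+1}$.
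\end{proof}

Admissible paths may pass from one piece to another, either directly or
through shared spares. The thickness of the walls and the zeros appended to
the words are there to prevent short paths from doing so.

\begin{lemma}\label{indep}
Let $j<J$. As $B$ ranges over the children of a piece of level $j+1$, the
events $\{B\text{ is good}\}$ are independent.
\end{lemma}

\begin{proof}
By Lemma \ref{towers}(i) and induction on the level, the event that $B$ is
good depends only on the towers over vertices within distance $h_j$ of $I(B)$
in $Y$. Let $I^+(B)$ consist of $B$, $I(B)$, and the spares $\sigma_{B,c}(x)$
with $h_j<r_j(x)\le2h_j$. By \eqref{private}, these sets are disjoint for
distinct children $B$. It therefore suffices to show that $I^+(B)$ contains
every vertex within distance $h_j$ of $I(B)$.

Define $f$ on $I^+(B)$ by $f=0$ on $I(B)$, and
\begin{align*}
f(x)&=h_j+1-r_j(x)&&\text{for }x\in B\cap W_j,\\
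f(\sigma_{B,c}(x))&=r_j(x)-h_j+1&&\text{for }h_j<r_j(x)\le2h_j.
\end{align*}
The required inclusion follows from this claim: if $y\in I^+(B)$ and
$f(y)\le h_j$, then each neighbour $y'$ of $y$ lies in $I^+(B)$ and has
$f(y')\le f(y)+1$. There are three cases.

Suppose that $y$ is a spare of level $i<j$. Its spare neighbours have the
same first entry, and so lie in $I(B)$. A neighbour $x\in V$ belongs to $B$
and has $r_i(x)=h_i>0$. Hence $x\notin Z_i$. Since $Z_i\supseteq W_j$, we
have $x\in I(B)$.

Suppose that $y\in B$. Since $f(y)\le h_j$, we have $y\notin Z_j$. The
neighbours of $y$ in $H$ therefore lie in $B$, where
$f=\max\{0,h_j+1-r_j\}$ changes by at most $1$ along each edge. Since
$y\notin W_{j+1}$, it follows from \eqref{ring} that $y$ is adjacent to no
spare of level greater than $j$. Adjacent spares of level less than $j$ lie
in $I(B)$. An adjacent spare of level $j$ has the form $\sigma_{B,c}(x)$ with
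$r_j(x)=h_j+1$, and then $f$ takes the value $1$ at $y$ and $2$ at the spare.

Finally, suppose that $y=\sigma_{B,c}(x)$ with $h_j<r_j(x)<2h_j$. By
\eqref{private}, its neighbours are the vertices $\sigma_{B,c}(x')$ with $x'$
adjacent to $x$ in $H$. These satisfy $h_j\le r_j(x')\le2h_j$, and the claim
is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}(ii)]
Let $M=(K+2)(aA)^\theta$. Choose $q_0$ so small that
$\nu=(\De_Y+1)\sqrt{q_0}$ satisfies
$$
\nu\le e^{-3Ma^\theta},\qquad 2R_0\nu\le e^{-Mh_0},
$$
and so that the earlier condition for $N<R_0$ holds. None of these conditions
involves $H$. Since $\nu\le\frac12$, we have $\sum_{\ell>h}\nu^\ell\le\nu^h$.

Let $\beta_j$ be the greatest probability that a given piece of level $j$ is
bad. We show by induction that
\begin{equation}\label{beta}
\beta_j\le e^{-Mh_j},\qquad0\le j\le J.
\end{equation}
By Lemma \ref{towers}(i), $\beta_0\le2R_0\nu$, which gives the case $j=0$.
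For $j<J$, Lemmas \ref{towers}(i) and \ref{indep} and the bound
\eqref{interior} yield
$$
\beta_{j+1}\le(R_{j+1}\beta_j)^{s+1}+R_{j+1}^2\nu^{h_j}.
$$
Now $R_{j+1}\le e^{aAh_j}\le e^{Mh_j/2}$. Since $s=4a^\theta$ and
$h_{j+1}=a^\theta h_j$, each term on the right is at most $e^{-2Mh_{j+1}}$.
This proves \eqref{beta}.

Suppose that every piece of level $J$ is good, and that $E(y,\ell)$ fails for
all $y\in Y$ and $\ell>h_J$. The embeddings of Lemma \ref{embed} have
disjoint images and fix $W_J$, so they combine to give an embedding of $H$ in
$Y$. This embedding uses no defective vertex. By Lemma \ref{towers}(ii), the
open subgraph of $\Ga$ contains $H$.

Since $Y$ has at most $2N$ vertices, the supposition fails with probability
at most
$$
N\beta_J+2N\nu^{h_J}\le3Ne^{-Mh_J}.
$$
From $N<R_{J+1}$ we obtain $Mh_J>(K+2)(\log N)^\theta$. Also $N\ge3$, so
$3N\le\exp\{2(\log N)^\theta\}$. The result follows.
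\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec:appl}

We begin with the two tame classes. In the planar case we need a universal
graph of bounded degree. We obtain it from the map into hyperbolic space that
a circle packing provides (compare \cite{BST}), followed by reduction modulo
a prime.

\begin{proof}[Proof of Lemma \ref{examples}]
Consider first the subgraphs of $\Z^d_\infty$. A ball of radius $t$ has at
most $(2t+1)^d$ vertices, which gives (G) for every $\theta$. A uniformly
random translate of the tiling by cubes of side $m=\lfloor R^{1/d}\rfloor$
separates the ends of a given edge with probability at most
$d/m\le2dR^{-1/d}$. This gives (S), with $\delta=1/d$. A connected subgraph
with $k$ vertices fits in a cube of side $k$. By placing the components along
a diagonal, we see that (U) holds with $X_R$ a cube of side
$\lfloor R\rfloor$.

Now consider planar graphs with maximum degree at most $\De$. Lipton and
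Tarjan \cite{LT} proved that any planar graph with $n$ vertices may be broken
into components of at most $R$ vertices by deleting $O(n/\sqrt R)$ vertices.
Deleting instead the edges at these vertices gives (S), with
$\delta=\frac12$. It remains to prove (U). All constants below depend only on
$\De$.

Let $H$ be such a graph with at most $R$ vertices, and let
$n=\lfloor R\rfloor+1$. By adding isolated vertices and joining the
components in a path, we may assume that $H$ is a connected plane graph with
exactly $n\ge3$ vertices and maximum degree at most $\De+2$. In each face,
with boundary walk $v_1,\dots,v_k$ say, draw a new cycle $v'_1,\dots,v'_k$.
Join $v'_i$ to $v_i$ and $v_{i+1}$ (with $v_{k+1}=v_1$), and join a further
new vertex to all the $v'_i$. The result is a simple triangulation, in which
the vertices of $H$ have degree at most $3(\De+2)$. Take as its outer face a
triangle with no vertex in $H$.

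By the circle packing theorem \cite{S}, this triangulation is the tangency
graph of a family of discs in $\R^2$ with disjoint interiors, in which the
disc of each inner vertex is surrounded by those of its neighbours. The ring
lemma \cite{RS} states that, if a disc is surrounded by a ring of $k$ such
discs, then each of them has radius at least $c_k>0$ times its radius. Hence
the discs of adjacent vertices of $H$ have radii in bounded ratio.

Let $v\in H$ have a disc with centre $z_v$ and radius $r_v$. Give $v$ the
label $(k_v,x_v)\in\Z\times\Z^2$, where
$$
k_v=\lfloor\log_2r_v\rfloor,\qquad x_v=\lfloor2^{-k_v}z_v\rfloor,
$$
with integer parts taken in each coordinate. The labels are distinct: if $u$
and $v$ had the same label $(k,x)$, then
$|z_u-z_v|<2^k\sqrt2<r_u+r_v$. Suppose that $u,v$ are adjacent, with
$m:=k_u-k_v\ge0$. Then $m$ is bounded, and
$|z_u-z_v|=r_u+r_v<2^{k_v}(2^{m+1}+2)$. Therefore, for some integer constant
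$Q$,
\begin{equation}\label{affine}
(k_v,x_v)=(k_u-m,\,2^mx_u+e),\qquad0\le m\le Q,\quad\|e\|_\infty\le Q,
\end{equation}
where $e\in\Z^2$.

For an odd prime $\pi$, let $X^\pi$ be the graph on $(\Z/\pi\Z)^3$ in which
distinct vertices are adjacent if, in one order or the other, they satisfy
\eqref{affine} modulo $\pi$. Since $2$ is invertible modulo $\pi$, the
degrees are at most $2(Q+1)(2Q+1)^2$. Reducing the labels modulo $\pi$ gives
an embedding of $H$ in $X^\pi$, provided that they remain distinct.

Normalize the packing so that some vertex of $H$ has the unit disc. By
\eqref{affine} and connectedness, all coordinates of all labels are then at
most $2^{O(n)}$ in absolute value. For each pair of vertices, choose a
coordinate in which their labels differ. The product of the absolute
differences is at most $2^{C_1n^3}$, for some integer constant $C_1$. One of
the first $C_1n^3+1$ odd primes does not divide this product, and for that
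prime the labels remain distinct. These primes are $O(n^4)$. We take $X_R$ to
be the disjoint union of the corresponding graphs $X^\pi$, which has
$O(n^{15})$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eta\in(0,1)$ with $(1+\eta)^3\le1+\eps$. Apply Theorem \ref{tame} to
the subgraphs of $\Z^d_\infty$, with $\theta=2$, $K=4$, and $\eta$ in place
of $\eps$, to obtain $q_0$. By the law of large numbers, we may fix $m\ge2$
so that a set of
$$
k=\lfloor(1+\eta)m^d/p\rfloor
$$
vertices has fewer than $m^d$ open members with probability at most $q_0$.

Relabel the vertices of the $n$-cycle in the cyclic order
$0,2,4,\dots,5,3,1$, so that the labels of neighbours differ by at most $2$.
Do this in each coordinate of $T_n^d$, then divide by $m$ and take integer
parts. This maps the torus to the cube $H$ of side $\lceil n/m\rceil$ in
$\Z^d_\infty$. Each fibre has at most $m^d$ elements, and neighbours have
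equal or adjacent images.

Let $\Ga'$ be the host of $H$ given by Theorem \ref{tame}. Form $\Ga$ by
replacing each vertex of $\Ga'$ with a clique of size $k$, and each edge with
a complete bipartite graph. The degrees of $\Ga$ are bounded, and for large
$n$ its number of vertices is at most
$$
(1+\eta)\lceil n/m\rceil^dk\le(1+\eps)N/p .
$$
Call a vertex of $\Ga'$ open if its clique has at least $m^d$ open vertices.
An open copy of $H$ in $\Ga'$ yields a copy of $T_n^d$ in $\Ga_p$, on mapping
each fibre injectively to open vertices of the corresponding clique. For
large $n$, the graph $H$ has at least $\sqrt N$ vertices, so the probability
of failure is at most $\exp\{-4(\log\sqrt N)^2\}=N^{-\log N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Krauthgamer and Lee \cite{KL} proved that every graph as in (b) is contained
in $\Z^d_\infty$, for some $d$ that depends only on $\rho$. By Lemma
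\ref{examples}, we may therefore apply Theorem \ref{tame}, with $\theta=1$ in
case (a) and $\theta=2$ in case (b), and with $\eps=\frac12$. Let $\Ga'$ be
the resulting host, and let $D$ and $q_0$ be the resulting constants. What
remains is a standard greedy argument.

Replace each vertex $v$ of $\Ga'$ by a set $U_v$ of $m$ vertices, and each
edge by a complete bipartite graph. Let $\gamma=(p/2)^{D+1}/D$. Call an edge
$uv$ of $\Ga'$ \df{sound} if, for all $P\subseteq U_u$ and $P'\subseteq U_v$
of size at least $\gamma m$, there are at least $\frac12p|P||P'|$ open edges
between $P$ and $P'$. By the Chernoff bound, this fails with probability at
most $4^m\exp(-p\gamma^2m^2/8)$.

Assign each edge of $\Ga'$ to one of its endpoints. Call $v$ open if $U_v$
has at least $pm/2$ open vertices and all edges assigned to $v$ are sound.
These events are independent, and each fails with probability at most $q_0$
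if the constant $m$ is large enough. It now suffices to choose an open
representative in $U_v$ for every open $v$, in such a way that adjacent
vertices have representatives joined by an open edge.

We make the choices one at a time. For an open $v$ that has not yet been
treated, let $P_v$ be the set of open vertices of $U_v$ that are joined by
open edges to the representatives of all its treated neighbours. We maintain
the condition $|P_v|\ge(p/2)^{i+1}m$, where $i\le D$ is the number of those
neighbours. In particular, $|P_v|\ge D\gamma m$.

Suppose that $v$ is next, and let $u$ be an untreated open neighbour. Since
$uv$ is sound, fewer than $\gamma m$ vertices of $U_v$ have fewer than
$\frac12p|P_u|$ open edges to $P_u$. There are at most $D$ such $u$, so some
vertex of $P_v$ is exceptional for none of them. Taking it as the
representative of $v$ preserves the condition.
\end{proof}

\end{document}
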